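\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}
\usepackage{dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mg}{M^{\mathrm{good}}}
\newcommand{\Mb}{M^{\mathrm{bad}}}

\title{Collisions Before Trapping for Reversible Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Take three independent stationary copies of a finite reversible Markov chain and freeze the third. We prove that, with probability greater than $1/10$, the first two meet no later than either of them hits the third. This settles the problem, raised by Addario-Berry, Oliveira, Peres and Sousi, of finding a lower bound that does not depend on the chain. Such a bound was known for transitive chains. Their conjecture that the best constant is $1/3$ remains open. We also determine all triples of speeds for which a uniform bound exists, and we find its exponent of decay when the second chain is slow and when the third is fast. The proofs compare Green kernels of pair chains run with different clocks and convert these comparisons into collision probabilities through capacities.
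\end{abstract}

\section{Introduction}
Let $P$ be an irreducible Markov kernel on a finite set~$\Sp$, reversible with respect to a probability measure~$\pi$. A chain of \emph{speed} $a\ge0$ is a continuous-time Markov chain with generator $a(P-I)$, so a chain of speed $0$ is frozen. Let $X$, $Y$ and $Z$ be independent chains of speeds $a$, $b$ and $c$, each started from~$\pi$. We always assume that $a\ge b$ and $a>0$. Write $M^{XY}:=\inf\{t\ge0:X_t=Y_t\}$, define $M^{XZ}$ and $M^{YZ}$ likewise, and set
\[ \Mg:=M^{XY},\qquad \Mb:=M^{XZ}\wedge M^{YZ}. \]
We regard $Z$ as a trap and ask how likely $X$ and $Y$ are to collide before they are trapped. The best bound valid for all chains is
\[ \pp(a,b,c):=\inf\Pp(\Mg\le\Mb), \]
where the infimum runs over all finite irreducible reversible kernels.

For equal speeds, symmetry gives $\Pp(\Mg\le\Mb)\ge1/3$. One expects a frozen trap to be less dangerous than a moving one. In support of this, meeting times of reversible chains can be bounded in terms of hitting times~\cite{Aldous91,AldousFill}, and so can coalescence times and hitting times of moving targets~\cite{Oliveira12,SousiWinkler14}. These results control the size of the times involved, but they do not say which of them comes first.

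The question was posed by Addario-Berry, Oliveira, Peres and Sousi~\cite{ABOPS16}. For \emph{transitive} chains they proved the lower bound $1/4$ at speeds $(1,1,0)$, and a lower bound of the optimal order $1/(1+c)$ at speeds $(1,b,c)$. They also proved that $\pp(1,0,1)=0$, so transitivity cannot always be dropped. They expected uniform bounds to hold nevertheless for certain speeds, and conjectured that $\pp(1,1,0)\ge1/3$~\cite[Conjecture~1.5]{ABOPS16}. An example of Holroyd, described there, shows that this value would be optimal. They pointed out that even the inequality $\pp(1,1,0)>0$ was open, and we know of no later progress on it.

Our main result establishes such a uniform bound.

\begin{theorem}\label{thm:main}
For every finite irreducible reversible chain, at speeds $(1,1,0)$,
\[ \Pp(\Mg\le\Mb)>\frac1{10}. \]
\end{theorem}

We can also decide, for every choice of speeds, whether a uniform bound exists.

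\begin{theorem}\label{thm:speeds}
We have $\pp(a,b,c)>0$ if and only if $b>0$ or $c=0$. In that case
\[ \pp(a,b,c)\ge\frac1{54r^2}, \]
where $r:=\max\{1,c/b\}$ if $c>0$ and $r:=1$ if $c=0$.
\end{theorem}

In the two simplest regimes in which the bound degenerates, we find the exponent. Both exponents differ from those of transitive chains, for which the probability stays bounded below in the first regime and has worst-case order $1/c$ in the second.

\begin{theorem}\label{thm:exponents}
There is an absolute constant $C$ such that:
\begin{enumerate}
\item for $0<b\le1$, we have $\sqrt b/27\le\pp(1,b,1)\le3\sqrt b$;
\item for $c\ge2$, we have $c^{-3/2}/(C\log c)\le\pp(1,1,c)\le Cc^{-3/2}$.
\end{enumerate}
\end{theorem}

We do not prove the conjectured constant $1/3$, except for birth-and-death chains (Proposition~\ref{prop:bd}). Reversibility is needed in Theorem~\ref{thm:main}, as a directed cycle shows~\cite{ABOPS16}. Ties must also be allowed, since $\pi$ may be close to a point mass.

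\subsection{Organization of the paper and proof strategies}
The method comes from Astoquillca~\cite{Astoquillca26}, who showed that the infinite collision property of a bounded-degree graph is the same in discrete and continuous time. His argument compares the Green kernels of two pair chains on the diagonal, and then passes to collision probabilities through the Martin capacities of Benjamini, Pemantle and Peres~\cite{BPP95}. We apply this scheme to pair chains that differ in the relative speed of their coordinates.

For Theorem~\ref{thm:main}, we fix the trap and compare the pair chain in which both coordinates move with the one in which a coordinate is frozen. The reason for this choice is that the Green kernel of the latter is an explicit function of three effective resistances. This restores a symmetry between $X$, $Y$ and $Z$, and produces the number $1/3$. In place of a pointwise comparison we prove an averaged one, by a rearrangement inequality inside each excursion from the trap. A capacity estimate then turns it into a collision probability. For a moving trap, we compare Green kernels at different speeds, both pointwise and as quadratic forms.

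Three further ingredients are borrowed. The use of the Chapman--Kolmogorov identity to count collisions of killed walks is as in~\cite{BPS12}. The killed Green kernel of Section~\ref{ss:trap} is, for transitive chains, the martingale behind the bound $1/4$ in~\cite{ABOPS16}. The time reversal in Lemma~\ref{lem:reversal} also appears in~\cite{ABOPS16}.

Section~\ref{s:prelim} collects the potential theory and deduces Theorem~\ref{thm:main} from the Green-kernel comparison, which is proved in Section~\ref{s:comparison}. Theorems~\ref{thm:speeds} and~\ref{thm:exponents} are proved in Section~\ref{s:speeds}. Section~\ref{s:constant} explains what is missing for the constant $1/3$.

\section{Preliminaries and Markov chain results}\label{s:prelim}
For a kernel $K$ and a measure $\nu$ on a finite set, we write $K\nu(x):=\sum_yK(x,y)\nu(y)$ and $\langle\nu,f\rangle:=\sum_x\nu(x)f(x)$. The total mass of $\nu$ is $|\nu|$. We will often use the increasing concave function
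\[ \Phi(p):=\int_0^1\min\{1,p/\theta\}\dd\theta=p\big(1+\log(1/p)\big),\qquad 0\le p\le1, \]
where $\Phi(0)=0$.

\subsection{Martin capacities}
Consider a continuous-time chain on a finite set which is reversible with respect to a positive measure $m$ and is killed after an almost surely finite time. Let $\mathcal L$ be its generator. Its Green kernel
\[ G(u,v):=\frac{(-\mathcal L)^{-1}(u,v)}{m(v)}=\frac{\E_u[\text{time spent at }v]}{m(v)} \]
is symmetric and positive definite. By~\cite[Theorem~2.2]{BPP95}, the probability of hitting a set from a state $\rho$ agrees, up to a factor $2$, with the capacity of that set in the Martin kernel $G(u,v)/G(\rho,v)$. To avoid losing this factor, we use the principle in its classical exact form, in terms of equilibrium measures.

\begin{proposition}\label{prop:equilibrium}
For every set $A$ there is a nonnegative measure $\mu_A$, supported in $A$, such that
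\begin{equation}\label{eq:equilibrium}
\Pp_u(\text{the chain visits }A)=G\mu_A(u)\qquad\text{for all }u.
\end{equation}
Moreover, every nonnegative measure $\nu$ satisfies
\begin{equation}\label{eq:energy}
\nu(A)^2\le|\mu_A|\cdot\langle\nu,G\nu\rangle.
\end{equation}
\end{proposition}
\begin{proof}
Let $h(u)$ be the probability in~\eqref{eq:equilibrium}. The function $-\mathcal Lh$ vanishes outside $A$, and it is nonnegative on $A$, where $h$ takes its maximal value $1$. Thus $\mu_A:=m\cdot(-\mathcal Lh)$ satisfies~\eqref{eq:equilibrium}. Since $\nu(A)\le\langle\nu,G\mu_A\rangle$ and $\langle\mu_A,G\mu_A\rangle=|\mu_A|$, the Cauchy--Schwarz inequality gives~\eqref{eq:energy}.
\end{proof}

We apply this to pair chains, with $m=\pi\otimes\pi$ and with $A$ contained in the diagonal. We identify $U\subseteq\Sp$ with $\{(x,x):x\in U\}$, so that $\mu_U$ is a measure on $\Sp$.

\subsection{Collisions in the presence of a fixed trap}\label{ss:trap}
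In this subsection $X$ and $Y$ have speed $1$. Fix $z\in\Sp$, and let $T_z$ denote its hitting time. For $x,y\ne z$, the killed transition density
\[ q_t(x,y):=\frac{\Pp_x(X_t=y,\ T_z>t)}{\pi(y)} \]
is symmetric. Define
\[ g_z(x,y):=\int_0^\infty q_t(x,y)\dd t,\qquad K_z(x,y):=\int_0^\infty q_t(x,y)^2\dd t,\qquad s_z(x):=\int_0^\infty\Pp_x(T_z>t)^2\dd t. \]
The first kernel is the Green kernel of a single chain killed at $z$, and so it governs a pair with one frozen coordinate. The other two quantities concern the pair $(X,Y)$, killed when either coordinate hits $z$. Namely, $K_z(x,y)$ is its Green kernel from $(x,x)$ to $(y,y)$, and $s_z(y)$ is its Green kernel from the initial law $\pi\otimes\pi$ to $(y,y)$. The corresponding Martin kernel on the diagonal is $K_z(x,y)/s_z(y)$.

The Chapman--Kolmogorov identity gives
\begin{equation}\label{eq:CK}
\sum_{y\ne z}K_z(x,y)\pi(y)=\int_0^\infty q_{2t}(x,x)\dd t=\frac12g_z(x,x).
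\end{equation}
By Cauchy--Schwarz, $\Pp_x(T_z>t)^2=\big(\sum_yq_t(x,y)\pi(y)\big)^2\le q_{2t}(x,x)$. Hence the ratio
\[ \sigma_z(x):=\frac{2s_z(x)}{g_z(x,x)},\qquad x\ne z, \]
takes values in $[0,1]$. Let $p_z$ be the probability that $X$ and $Y$, started independently from $\pi$, meet strictly before either visits $z$.

\begin{lemma}\label{lem:weak}
For every $\theta>0$, we have $\theta\cdot\pi(\{x\ne z:\sigma_z(x)\ge\theta\})\le p_z$. Consequently,
\[ \sum_{x\ne z}\pi(x)\sigma_z(x)\le\Phi(p_z). \]
\end{lemma}
\begin{proof}
Let $U:=\{x\ne z:\sigma_z(x)\ge\theta\}$, and let $\mu_U$ be its equilibrium measure for the killed pair chain. Averaging~\eqref{eq:equilibrium} over the initial state shows that the probability of a collision in $U$ before killing is $\langle\mu_U,s_z\rangle$. Therefore
\[ p_z\ge\langle\mu_U,s_z\rangle\ge\frac\theta2\sum_{y\in U}\mu_U(y)g_z(y,y)\stackrel{\eqref{eq:CK}}=\theta\sum_{x\ne z}\pi(x)K_z\mu_U(x)\ge\theta\,\pi(U), \]
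where we used the symmetry of $K_z$ and the fact that $K_z\mu_U=1$ on $U$. The second assertion follows by integrating $\pi(U)\le\min\{1,p_z/\theta\}$ over $\theta\in(0,1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to bound the average of $\sigma_z$ from below. This is done by the following comparison between the two Green kernels, whose proof is postponed to Section~\ref{s:comparison}.

\begin{lemma}\label{lem:comparison}
For every $z\in\Sp$,
\[ \sum_{x\ne z}\pi(x)\sigma_z(x)\ge\sum_{x,y\ne z}\pi(x)\pi(y)\frac{g_z(x,y)}{\max\{g_z(x,x),g_z(y,y)\}}. \]
\end{lemma}

Let $R$ be the effective resistance in the network with conductances $\pi(x)P(x,y)$. We use two standard facts: $R$ is a metric on $\Sp$, and
\begin{equation}\label{eq:resistance}
g_z(x,y)=\tfrac12\big(R(x,z)+R(y,z)-R(x,y)\big);
\end{equation}
see~\cite{Tetali91} and~\cite[Chapter~2]{LyonsPeres}. We extend $g_z$ by zero when $x=z$ or $y=z$, which is consistent with~\eqref{eq:resistance}.

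\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\bar p:=\sum_z\pi(z)p_z$ and $\eta:=\sum_z\pi(z)^3$. The event $X_0=Y_0=Z_0$ has probability $\eta$ and is not counted in $\bar p$, so
\[ \Pp(\Mg\le\Mb)\ge\bar p+\eta. \]
For $x,y,z$ not all equal, let $L(x,y,z):=\frac12\big(R(x,y)+R(y,z)+R(z,x)\big)>0$. The triangle inequality and~\eqref{eq:resistance} give
\[ \max\{g_z(x,x),g_z(y,y)\}\le L(x,y,z),\qquad g_z(x,y)+g_x(y,z)+g_y(z,x)=L(x,y,z). \]
We now use Jensen's inequality, Lemmas~\ref{lem:weak} and~\ref{lem:comparison}, and the invariance of $\pi\otimes\pi\otimes\pi$ under cyclic permutations. They yield
\begin{equation}\label{eq:third}
\Phi(\bar p)\ge\sum_z\pi(z)\Phi(p_z)\ge\sum_{x,y,z\text{ not all equal}}\pi(x)\pi(y)\pi(z)\frac{g_z(x,y)}{L(x,y,z)}=\frac{1-\eta}3.
\end{equation}
Suppose that $\bar p+\eta\le1/10$. Since $\Phi$ is concave, $\Phi'(1/10)=\log10$ and $\Phi(1/10)<0.331$, we get
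\[ \Phi(\bar p)\le\Phi(1/10)-\eta\log10<\frac{1-\eta}3, \]
which contradicts~\eqref{eq:third}.
\end{proof}

\section{Proof of Lemma~\ref{lem:comparison}}\label{s:comparison}
The comparison holds after summation over any set of states, in the following form.

\begin{lemma}\label{lem:excursion}
For every $A\subseteq\Sp\setminus\{z\}$,
\[ \sum_{x,y\in A}\pi(x)\pi(y)g_z(x,y)\le2\sum_{x\in A}\pi(x)s_z(x). \]
\end{lemma}

We first show how this implies Lemma~\ref{lem:comparison}.

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
For $u>0$, let $A_u:=\{x\ne z:g_z(x,x)\le u\}$. Since $1/d=\int_d^\infty u^{-2}\dd u$ for $d>0$, Lemma~\ref{lem:excursion} gives
\begin{align*}
\sum_{x\ne z}\pi(x)\sigma_z(x)&=\int_0^\infty2\sum_{x\in A_u}\pi(x)s_z(x)\,\frac{\mathrm du}{u^2}\\
&\ge\int_0^\infty\sum_{x,y\in A_u}\pi(x)\pi(y)g_z(x,y)\,\frac{\mathrm du}{u^2}
=\sum_{x,y\ne z}\frac{\pi(x)\pi(y)g_z(x,y)}{\max\{g_z(x,x),g_z(y,y)\}}.\qed\end{align*}
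\renewcommand{\qedsymbol}{}
\end{proof}

\subsection{An excursion estimate}
Let $J=(l,r)$ be a bounded interval, and let $B\subseteq J$ have Lebesgue measure $\beta$. The points of $J$ within distance $u$ of an endpoint form a set of measure at most $2u$. Hence
\begin{equation}\label{eq:rearrangement}
\int_B\min\{t-l,r-t\}\dd t\ge\int_0^\infty(\beta-2u)_+\dd u=\frac{\beta^2}4.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:excursion}]
Let $(\xi_t)_{t\in\mathbb R}$ be a stationary chain of speed $1$. The set $\{t:\xi_t\ne z\}$ is a union of bounded excursion intervals. If $\xi_t\ne z$, denote by $l_t\le t<r_t$ the endpoints of the interval containing $t$. For $\xi_t\in A$ put
\[ F_t:=\int_t^{r_t}\one\{\xi_u\in A\}\dd u,\qquad H_t:=\min\{t-l_t,r_t-t\}, \]
and put $F_t=H_t=0$ otherwise. By the Markov property,
\[ \E F_0=\sum_{x,y\in A}\pi(x)\pi(y)g_z(x,y). \]
By reversibility, given $\xi_0=x$ the variables $-l_0$ and $r_0$ are independent, and each has the law of $T_z$ under $\Pp_x$. Thus
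\[ \E H_0=\sum_{x\in A}\pi(x)s_z(x). \]

Let $J$ be an excursion interval, and let $\beta$ be the time spent in $A$ during $J$. Then
\[ \int_JF_t\dd t=\frac{\beta^2}2\stackrel{\eqref{eq:rearrangement}}\le2\int_JH_t\dd t. \]
It follows that $\int_S^TF_t\dd t\le2\int_S^TH_t\dd t$ whenever $S<T$ and $\xi_S=\xi_T=z$. Fix such an $S$, divide by $T$, and let $T\to\infty$ along visits to $z$. The ergodic theorem gives $\E F_0\le2\E H_0$, as required.
\end{proof}

\section{General speeds}\label{s:speeds}
Throughout this section we write $w:=\Pp(\Mg\le\Mb)$. Fix $\lambda>0$, and let $\mathbf e$ be an exponential variable of rate $\lambda$, independent of all the chains. Let $k_t$ be the transition density of the chain of speed $1$ with respect to $\pi$. For any $a,b\ge0$, the pair chain with speeds $(a,b)$, killed at time $\mathbf e$, has the diagonal Green kernel
\[ K_{a,b}(x,y):=\int_0^\infty e^{-\lambda t}k_{at}(x,y)k_{bt}(x,y)\dd t. \]
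Its Green kernel from $\pi\otimes\pi$ to any state is $1/\lambda$, so its Martin kernel is simply $\lambda K_{a,b}$.

Let $\mu_{a,b}$ be the equilibrium measure of the whole diagonal, and let $M$ be the meeting time of the pair. Define
\[ \eps_{a,b}(\lambda):=\E_{\pi,\pi}[e^{-\lambda M}],\qquad f^\lambda_{a,b}(x):=\E_{x,\pi}[e^{-\lambda M}], \]
where in the second expression the chain of speed $a$ starts from $x$. We omit $\lambda$ when there is no ambiguity. Averaging~\eqref{eq:equilibrium} over one or both coordinates gives
\begin{equation}\label{eq:eps}
\eps_{a,b}=\frac{|\mu_{a,b}|}\lambda,\qquad f_{a,b}(x)=\sum_y\mu_{a,b}(y)\int_0^\infty e^{-\lambda t}k_{at}(x,y)\dd t.
\end{equation}
Rescaling time shows that $\eps_{a,b}(\lambda/\kappa)=\eps_{\kappa a,\kappa b}(\lambda)$ for $\kappa>0$.

\begin{remark}\label{rem:choice}
If $a>0$, the function $\eps_{a,b}$ is continuous, with limits $1$ at zero and $\sum_x\pi(x)^2$ at infinity. Also $w\ge\sum_x\pi(x)^2$. Thus, for $\delta\in(0,1)$, either $w\ge\delta$ or there is $\lambda$ with $\eps_{a,b}(\lambda)=\delta$. Each time we choose $\lambda$ in this way below, the first alternative already implies the bound being proved.
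\end{remark}

\subsection{Green-kernel comparisons and their consequences}
Let $(\phi_i)_{i\ge0}$ be an orthonormal eigenbasis of $I-P$ in $L^2(\pi)$, with eigenvalues $\gamma_i\ge0$, where $\phi_0=1$ and $\gamma_0=0$. Then
\begin{equation}\label{eq:spectral}
\langle\nu,K_{a,b}\nu\rangle=\sum_{i,j\ge0}\frac{\langle\nu,\phi_i\phi_j\rangle^2}{\lambda+a\gamma_i+b\gamma_j}.
\end{equation}

\begin{lemma}\label{lem:clocks}
The following comparisons hold.
\begin{enumerate}
\item If $\kappa\ge1$, $a'\le\kappa a$ and $b'\le\kappa b$, then $K_{a,b}\le\kappa K_{a',b'}$ as quadratic forms, and $\eps_{a',b'}\le\kappa\eps_{a,b}$.
\item If $0<b\le1$, then $K_{1,b}\le b^{-1/2}K_{1,1}$ pointwise, and $\eps_{1,b}\ge\sqrt b\,\eps_{1,1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The comparison of forms is immediate from~\eqref{eq:spectral}. The pointwise comparison follows from Cauchy--Schwarz and the inequality
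\[ \int_0^\infty e^{-\lambda t}k_{bt}(x,y)^2\dd t=\frac1b\int_0^\infty e^{-\lambda t/b}k_t(x,y)^2\dd t\le\frac1bK_{1,1}(x,y). \]
Now suppose that two diagonal Green kernels, with equilibrium measures $\mu$ and $\mu'$, satisfy $\langle\nu,K\nu\rangle\le\kappa\langle\nu,K'\nu\rangle$ for all $\nu\ge0$. Applying~\eqref{eq:energy} with $\nu=\mu'$ gives $|\mu'|^2\le\kappa|\mu||\mu'|$. Both assertions about $\eps$ then follow from~\eqref{eq:eps}.
\end{proof}

The next lemma introduces the third chain.

\begin{lemma}\label{lem:reversal}
Let $U\subseteq\Sp$, and let $\mu_U$ be its equilibrium measure for $K_{a,b}$. If $\tau$ is either $\Mb$ or $M^{XZ}$, then
\[ \Pp(M^{XY}<\tau)\ge\frac1\lambda\sum_{x\in U}\mu_U(x)\,\Pp_{x,x,\pi}(\tau>\mathbf e). \]
Moreover,
\begin{equation}\label{eq:survival}
\Pp_{x,x,\pi}(\Mb>\mathbf e)\ge1-f_{a,c}(x)-f_{b,c}(x),
\end{equation}
and if $a=b$, then also
\begin{equation}\label{eq:survival2}
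\Pp_{x,x,\pi}(\Mb>\mathbf e)\ge\big(1-f_{a,c}(x)\big)^2.
\end{equation}
\end{lemma}
\begin{proof}
Consider the weighted collision time
\[ W:=\int_0^\infty e^{-\lambda t}\,\one\{\tau>t,\ X_t=Y_t\}\,\frac{\mu_U(X_t)}{\pi(X_t)^2}\dd t. \]
It vanishes unless $M^{XY}<\tau$. Since $K_{a,b}\mu_U\le1$, the strong Markov property at time $M^{XY}$ gives $\E W\le\Pp(M^{XY}<\tau)$. The triple $(X,Y,Z)$ is stationary and reversible, and $\tau$ is the hitting time of a subset of $\Sp^3$. Reversing time on $[0,t]$, we obtain
\[ \Pp(\tau>t,\ X_t=Y_t=x)=\pi(x)^2\,\Pp_{x,x,\pi}(\tau>t). \]
Thus $\E W$ equals the claimed lower bound.

Inequality~\eqref{eq:survival} is a union bound. For~\eqref{eq:survival2}, condition on $Z$ and $\mathbf e$. The events $\{M^{XZ}>\mathbf e\}$ and $\{M^{YZ}>\mathbf e\}$ are then independent and equally likely, and Jensen's inequality applies.
\end{proof}

Finally, we control the danger at the worst starting point by its stationary average.

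\begin{lemma}\label{lem:worst}
Let $a>0$, $c\ge0$ and $\kappa\ge\max\{1,c/a\}$. Then
\[ f^\lambda_{a,c}(x)^2\le2\eps_{a,c}(\lambda/\kappa)\qquad\text{for all }x\in\Sp. \]
The same bound holds for $a=c=0$ and $\kappa=1$.
\end{lemma}
\begin{proof}
If $a=c=0$, then $f_{0,0}(x)^2=\pi(x)^2\le\eps_{0,0}$. Assume that $a>0$, and write $f=f^\lambda_{a,c}$. Let $X$ have speed $a$ and start from $x$. Let $Z$ and $Z'$ be independent stationary chains of speed $c$, which first meet $X$ at times $M$ and $M'$. Given $X$, these times are independent and identically distributed. Therefore
\begin{equation}\label{eq:twocopies}
f(x)^2\le\E[e^{-\lambda(M+M')}]\le2\E[e^{-\lambda M'};\,M\le M']\le2\E[e^{-\lambda M}f(Z_M)].
\end{equation}
The last step uses the strong Markov property at $M$, the equality $X_M=Z_M$, and the fact that $Z'$ is stationary and independent of $(X,Z)$.

Write $Z_t=\xi_{ct}$, where $\xi$ is a stationary chain of speed $1$, and set $X'_t:=\xi_{at}$. Then $X'$ is a stationary chain of speed $a$, independent of $Z'$. It is at $Z_M$ at time $T:=cM/a\le\kappa M$. This is a stopping time for the filtration of $X'$ enlarged by the whole path of $X$. Counting only the meetings of $X'$ and $Z'$ from time $T$ on, we find
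\[ \eps_{a,c}(\lambda/\kappa)\ge\E\big[e^{-\lambda T/\kappa}f^{\lambda/\kappa}_{a,c}(Z_M)\big]\ge\E[e^{-\lambda M}f(Z_M)]. \]
Together with~\eqref{eq:twocopies}, this proves the lemma.
\end{proof}

\subsection{Lower bounds}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:speeds}]
Choose $\lambda$ so that $\eps:=\eps_{a,b}(\lambda)=1/(18r^2)$. We have $c\le rb$ and $b\le a$. By Lemma~\ref{lem:worst} with $\kappa=r$, and by Lemma~\ref{lem:clocks}(1),
\[ f_{a,c}^2\le2\eps_{ra,rc}\le2r^2\eps=\frac19,\qquad f_{b,c}^2\le2\eps_{rb,rc}\le2r^2\eps=\frac19. \]
Lemma~\ref{lem:reversal} with $U=\Sp$ and~\eqref{eq:survival} now give $w\ge\eps/3=1/(54r^2)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exponents}(1)]
If $M^{XY}\le M^{XZ}$, then $M^{XY}$ or $M^{YZ}$ is the smallest of the three meeting times. As $X$ and $Z$ have the same speed, each of these two events has probability $w$. Hence $2w\ge\Pp(M^{XY}\le M^{XZ})$.

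Choose $\lambda$ so that $\eps_{1,1}=2/9$. Then $f_{1,1}\le2/3$ by Lemma~\ref{lem:worst}. Lemma~\ref{lem:reversal} with $\tau=M^{XZ}$ and Lemma~\ref{lem:clocks}(2) yield
\[ 2w\ge\frac13\eps_{1,b}\ge\frac{2\sqrt b}{27}.\qedhere \]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exponents}(2)]
Choose $\lambda$ so that $\eps_{1,c}(\lambda)=1/8$, and put $\eps:=\eps_{1,1}(\lambda)\le1/8$. We prove two bounds on $w$, one useful for large $\eps$ and the other for small $\eps$.

First, we use the killing rate $c\lambda$. Lemma~\ref{lem:worst} gives $f^{c\lambda}_{1,c}\le1/2$. By Lemma~\ref{lem:reversal},~\eqref{eq:survival2} and Lemma~\ref{lem:clocks}(1),
\begin{equation}\label{eq:first}
w\ge\frac14\eps_{1,1}(c\lambda)\ge\frac1{4c}\eps_{c,c}(c\lambda)=\frac\eps{4c}.
\end{equation}

Second, we return to the killing rate $\lambda$. Write $\mu:=\mu_{1,1}$ and $\nu:=\mu_{1,c}$, so that $|\mu|=\lambda\eps$ and $|\nu|=\lambda/8$. Define
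\[ H(x,y):=\int_0^\infty e^{-\lambda t}k_t(x,y)\dd t,\qquad D_1:=K_{1,1}-H,\qquad D_c:=K_{1,c}-H. \]
The kernel $H$ accounts for exactly the terms with $j=0$ in~\eqref{eq:spectral}. Hence $H$, $D_1$ and $D_c$ are positive semidefinite, and $D_1\le cD_c$ as quadratic forms. By~\eqref{eq:eps} and Lemma~\ref{lem:worst},
\[ D_1\mu=1-f_{1,1}\ge\frac12,\qquad D_c\nu=1-f_{1,c}=:S. \]
Set $A:=\langle\nu,S\rangle=\langle\nu,D_c\nu\rangle$. The Cauchy--Schwarz inequality for $D_1$ gives
\[ \frac{|\nu|^2}4\le\langle\nu,D_1\mu\rangle^2\le\langle\nu,D_1\nu\rangle\langle\mu,D_1\mu\rangle\le cA\,|\mu|. \]
Thus $cA\ge\lambda/(256\eps)$. Since $|\mu|\le|\nu|$, we also have $|\nu|\le4cA$, and therefore
\begin{equation}\label{eq:nuenergy}
\langle\nu,K_{1,1}\nu\rangle=\langle\nu,H\nu\rangle+\langle\nu,D_1\nu\rangle\le|\nu|+cA\le5cA.
\end{equation}

For $\theta\in(0,1)$, let $U_\theta:=\{x:S(x)\ge\theta\}$, and let $\mu_\theta$ be its equilibrium measure for $K_{1,1}$. Lemma~\ref{lem:reversal} and~\eqref{eq:survival2} give $\theta^2|\mu_\theta|\le\lambda w$. Also $|\mu_\theta|\le\lambda$, because $|\mu_\theta|/\lambda$ is a hitting probability. By~\eqref{eq:energy} and~\eqref{eq:nuenergy},
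\[ A=\int_0^1\nu(U_\theta)\dd\theta\le\sqrt{5cA}\int_0^1|\mu_\theta|^{1/2}\dd\theta\le\sqrt{5cA\lambda}\;\Phi(\sqrt w). \]
It follows that
\begin{equation}\label{eq:second}
\Phi(\sqrt w)^2\ge\frac A{5c\lambda}\ge\frac1{1280\,c^2\eps}.
\end{equation}
Multiplying~\eqref{eq:first} by~\eqref{eq:second} and taking square roots, we obtain
\[ w\Big(1+\frac12\log\frac1w\Big)\ge\frac{c^{-3/2}}{72}. \]
Theorem~\ref{thm:speeds} gives $w\ge1/(54c^2)$, so the factor in parentheses is at most a constant times $\log c$.
\end{proof}

\subsection{Upper bounds}
As in the counterexample of~\cite{ABOPS16}, we make meetings happen in a set of small stationary mass. Fix integers $k,N\ge1$ and $p\in(0,1]$. The state space consists of $k$ \emph{hubs} and $N$ \emph{outer states}. The only transitions are:
\begin{itemize}
\item from each outer state to each hub, at rate $p/k$;
\item from each hub to each outer state, at rate $1/N$;
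\item from each hub to each other hub, at rate $1$.
\end{itemize}
This chain is reversible. Each hub has stationary mass $p/((1+p)k)$, and each outer state has mass $1/((1+p)N)$. A constant multiple of its generator has the form $P-I$, and this rescaling does not change $w$.

\begin{proof}[Proof of the remaining parts of Theorems~\ref{thm:speeds} and~\ref{thm:exponents}(1)]
Let $c>0$ and $k=1$. Let $T\ge\Mb$ be the first time at which $X$ and $Z$ are both at the hub. It has finite mean, its law does not depend on $N$, and it is independent of $Y$.

If $\Mg\le\Mb$, then either $Y$ visits the hub by time $T$, or $X$ and $Y$ meet at an outer state by time $T$. The first event has probability at most $p+bp\,\E T$. The second has probability at most $(1+(a+b)\E T)/N$. Letting $N\to\infty$, we get
\[ \pp(a,b,c)\le p+bp\,\E T. \]
For $b=0$, letting $p\to0$ gives $\pp(a,0,c)=0$. For $a=c=1$, a first-step calculation gives
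\[ \E T\le\frac3{2p}+\frac1{2p^2}\le\frac2{p^2}, \]
and the choice $p=\sqrt b$ yields $\pp(1,b,1)\le3\sqrt b$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exponents}(2)]
Take $k=\lfloor\sqrt c\rfloor$, $p=1/k$ and $N=k^3$. Let $\tau:=\Mg\wedge\Mb$. Denote by $\ell$ the time before $\tau$ during which at least one of $X,Y$ is at a hub, and by $\ell_2$ the time before $\tau$ during which both are.

A chain of speed $1$, started anywhere, visits a given hub $v$ by time $k$ with probability at least $\delta_0:=(1-e^{-1/2})(1-e^{-1})/2$. Indeed, it reaches the set of hubs by time $k/2$ with probability at least $1-e^{-1/2}$. From any other hub, it jumps to $v$ at rate $1$ and leaves the set of hubs at rate $1$.

Suppose that $X$ or $Y$ is at $v$. It stays there for time $1/k$ with probability $e^{-1}$. Independently, $Z$ visits $v$ during this time with probability at least $\delta_0$, because $c/k\ge k$. Repeating such trials shows that, from every initial state,
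\begin{equation}\label{eq:hubtime}
\E\ell\le\frac{C_0}k,\qquad C_0:=\frac e{\delta_0}.
\end{equation}
The probability that $X$ and $Y$ are both at hubs at some time before $\tau$ is at most $p^2+p\,\E\ell\le(1+C_0)k^{-2}$. By the strong Markov property and~\eqref{eq:hubtime},
\[ \E\ell_2\le C_0(1+C_0)k^{-3}. \]

The chains $X$ and $Y$ start at the same state with probability at most $p^2/k+1/N=2k^{-3}$. Afterwards they meet at rate $2$ when both are at hubs, at rate $p/k+1/N\le2k^{-2}$ when exactly one is, and at rate $0$ otherwise. Hence
\[ w\le2k^{-3}+2k^{-2}\,\E\ell+2\,\E\ell_2=O(k^{-3})=O(c^{-3/2}).\qedhere \]
\end{proof}

\section{Further remarks on the optimal constant}\label{s:constant}
In the proof of Theorem~\ref{thm:main}, Lemma~\ref{lem:comparison} and the symmetry of~\eqref{eq:resistance} already produce the value $1/3$. The gap to $1/10$ comes from the logarithm in Lemma~\ref{lem:weak}, which uses only one level set of $\sigma_z$ at a time. The conjecture of~\cite{ABOPS16} would follow from the inequality
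\begin{equation}\label{eq:open}
p_z\ge\sum_{x,y\ne z}\pi(x)\pi(y)\frac{g_z(x,y)}{\max\{g_z(x,x),g_z(y,y)\}},
\end{equation}
for which we have neither a proof nor a counterexample. In one dimension it holds for each pair of starting points separately.

\begin{proposition}\label{prop:bd}
Every finite irreducible birth-and-death chain satisfies~\eqref{eq:open}. In particular, at speeds $(1,1,0)$, it satisfies $\Pp(\Mg\le\Mb)\ge1/3$.
\end{proposition}
\begin{proof}
The summand in~\eqref{eq:open} vanishes if $z$ lies between $x$ and $y$, and the ratio in it equals $1$ if $x=y$. By symmetry, it suffices to consider starting points $x<y<z$, for which this ratio is $R(y,z)/R(x,z)$.

Until the chains meet or $Y$ hits $z$, we have $X_t<Y_t<z$. To the left of $z$, the function $R(\cdot,z)$ is harmonic, except at the left endpoint, where it is superharmonic. By convexity, $1/R(\cdot,z)$ is subharmonic at the states that $X$ can occupy. Since $Y$ is never at an endpoint before the stopping time, $R(Y_t,z)/R(X_t,z)$ is a bounded submartingale up to that time. It ends at $1$ if the chains meet and at $0$ otherwise. Optional stopping gives~\eqref{eq:open}.

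The computation in~\eqref{eq:third} then gives $\bar p\ge(1-\eta)/3$, and so $\bar p+\eta\ge1/3$.
\end{proof}

\end{document}
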